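\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kb}{\overline{k}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Descent on cubic surfaces]{Descent on cubic surfaces and four cubic forms in twenty-seven variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

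\begin{abstract}
To a universal torsor over a smooth cubic surface we attach four cubic forms in $27$ variables. The surface has a rational point if and only if one of these systems has a nontrivial zero. This reduces the conjecture of Colliot-Th\'el\`ene and Sansuc on the existence of rational points on cubic surfaces to the Hasse principle for systems in which the number of variables exceeds twice the total degree. The main component of the critical locus of such a system is, birationally, a torsor under the N\'eron--Severi torus over the moduli space of Pfaffian representations of the surface. We prove that this torsor is rational as soon as it has a rational point, whatever the Galois action on the $27$ lines.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth, projective, geometrically rational variety over a field $k$ of characteristic zero, and let $T$ be the $k$-torus dual to its geometric Picard group. The descent theory of Colliot-Th\'el\`ene and Sansuc \cite{CTS} transfers the study of $X(k)$ to the universal torsors, which are certain $T$-torsors over $X$. Two problems then arise. The first is to decide whether such a torsor has a rational point. The second is to parametrize its rational points when there is one.

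For compactifications of principal homogeneous spaces of tori, both problems are solved. Even there, it can pay to change the equations. In \cite{CT}, Colliot-Th\'el\`ene replaces a biquadratic norm equation by an auxiliary equation in more variables, on which the obstruction to the Hasse principle becomes explicit.

For del Pezzo surfaces, the second problem was recently settled in all degrees but one. In degree $4$, Tschinkel and Zhang \cite{TZ} prove that a universal torsor with a rational point is $k$-rational. In degrees $2$ and $1$, Scavia, Tschinkel and Zhang \cite{STZ} show that it need not even be retract rational.

\medskip

There remains the case of a smooth cubic surface $S\subset\PP(V)$, with $\dim V=4$. Its universal torsors have dimension $9$ and are defined by $81$ quadrics. They embed into the cone over the Cayley plane, the closed orbit of $E_6$ in $\PP^{26}$ (Derenthal \cite{De}, Serganova and Skorobogatov \cite{SS}).

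In this note we replace them by other auxiliary varieties. Take one variable $y_\ell$ for each of the $27$ lines. For a tritangent plane $\tau$, containing the lines $\ell,\ell',\ell''$, put $y_\tau=y_\ell y_{\ell'}y_{\ell''}$. A universal torsor determines a normalization $\phi=(\phi_\tau)$ of the equations of the $45$ tritangent planes, of a kind which we call a \emph{Cartan system}. Consider
$$\Phi(y)=\sum_\tau y_\tau\,\phi_\tau\ \in V^*.$$
This is a system of four cubic forms in $27$ variables, defined over $k$. We prove the following two results.

\medskip

\emph{The surface $S$ has a $k$-point if and only if one of the systems $\Phi=0$ has a nontrivial solution in $k$} (Theorem \ref{criterion}).

\medskip

\emph{The variety $P^\circ$ defined by $d\Phi(y)=0$ and $\prod_\ell y_\ell\ne0$ is $k$-rational as soon as it has a $k$-point} (Theorem \ref{rational}).

\medskip

The variety $P^\circ$ has dimension $12$. It is a $T$-torsor over a birational model of the moduli space of Pfaffian representations of $S$ (Proposition \ref{pfaffian}).

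Over a number field, if $S$ has no Brauer--Manin obstruction, one of the systems has nonsingular zeros in all completions (Proposition \ref{numberfield}). A cubic form in $4$ variables lies below the square-root barrier of the circle method, since $4<2\cdot3$. Our systems lie above it, since $27>2\cdot 12$. We do not prove the Hasse principle for them. Nor do we decide whether the universal torsors over $S$ itself are rational.

The use of secant varieties is suggested by \cite{TZ}. The step from a conic through two general points to rationality is modelled on work of Ionescu and Russo \cite{IR} on smooth varieties. The $E_6$-bundle on $S$ used in Section 5 is studied, over $\mathbf C$, by Friedman and Morgan \cite{FM}. In the last step of Theorem \ref{criterion} we use the Cassels--Swinnerton-Dyer conjecture for cubic surfaces, proved by Alexeev and Schreieder \cite{AS}.

\medskip

Throughout, $k$ has characteristic zero, $\kb$ is an algebraic closure, and $g=\Gal(\kb/k)$. A bar denotes extension of scalars to $\kb$. We write $\cL$ for the set of lines of $\Sb$, $S^\circ$ for their complement, and $h$ for the class of a plane section. When we say that two lines meet, they are understood to be distinct. Closed subsets carry their reduced structure.

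\section{The Cartan cubic and the tritangent planes}

Write $\Sb$ as the blow-up of $\PP^2$ at six points, represented by vectors $p_1,\dots,p_6\in\kb^3$. The lines are the exceptional curves $E_i$, the lines $L_{ij}$ through $p_i$ and $p_j$, and the conics $C_j$ through the five points other than $p_j$. The tritangent planes correspond to the $30$ triples $(E_i,L_{ij},C_j)$ and to the $15$ triples $(L_{ij},L_{lm},L_{nr})$ with distinct indices.

Let $a_i$, $c_{ij}$ (for $i<j$) and $b_j$ be the corresponding coordinates on $\kb^{\cL}$, and complete $c$ to an alternating $6\times6$ matrix. Cartan's cubic form is
$$N(a,c,b)=\Pf(c)+\sum_{i\ne j}a_ic_{ij}b_j .$$
It has one monomial for each tritangent plane. We use the following classical facts (see \cite{Ma}, \cite{Za}).

\medskip

(F1) The group $G$ of linear maps preserving $N$ up to a scalar is generated by the scalars and a simply connected group of type $E_6$. Its diagonal elements form a maximal torus, with character group $\Pic\Sb$. The basis vector $e_\ell$ has weight $\ell$, and the multiplier of $N$ is $h$. The Weyl group consists of all permutations of $\cL$ which preserve incidence.

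(F2) The nonzero vectors $w$ with $dN(w)=0$ form the $G$-orbit of any $e_\ell$. This is the cone over the Cayley plane. If $N(w)=0$ and $dN(w)\neq0$, then $dN(w)$ belongs to the $G$-orbit of the dual basis vectors $e_\ell^*$.

\medskip

Put $w\times w'=dN(w+w')-dN(w)-dN(w')$.

\begin{lem}\label{jordan}
Suppose that $dN(w)=dN(w')=0$ and $w\times w'\neq0$. If $w\times z=w'\times z=0$, then $dN(z)$ is a scalar multiple of $w\times w'$.
\end{lem}

\begin{proof}
By (F2) and the Bruhat decomposition, we may assume that $w$ and $w'$ are multiples of $e_\ell$ and $e_{\ell'}$. Since $w\times w'\ne0$, the lines $\ell$ and $\ell'$ meet. Let $\ell''$ be the third line in their plane, so that $w\times w'$ is a multiple of $e_{\ell''}^*$. The hypothesis on $z$ says that its coordinates vanish at all lines meeting $\ell$ or $\ell'$. The eight remaining lines meet $\ell''$, and if two of them meet each other, their plane contains $\ell''$. Thus $dN(z)$ is a multiple of $e_{\ell''}^*$.
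\end{proof}

Call \emph{Cartan cubic} any form obtained from $N$ by multiplying the variables by nonzero constants. By (F1), this notion does not depend on the plane model. A \emph{Cartan system} is a family $\phi=(\phi_\tau)$ of equations of the tritangent planes such that
$$\Phi_x(y)=\sum_\tau\phi_\tau(x)\,y_\tau$$
is a Cartan cubic for every $x\in\overline V$ lying over $S^\circ$. It is \emph{defined over $k$} if $\sigma(\phi_\tau)=\phi_{\sigma\tau}$ for all $\sigma\in g$.

Let $Y$ be the \'etale $k$-algebra of degree $27$ attached to the $g$-set $\cL$, so that $\overline Y=\kb^{\cL}$. Let $R=R_{Y/k}\Gm$ be its torus of units. If $\phi$ is defined over $k$, then $\Phi=\sum y_\tau\phi_\tau$ is a cubic map $Y\to V^*$ defined over $k$. By (F1), the elements $y$ of $R$ for which $y_\tau$ is independent of $\tau$ form the N\'eron--Severi torus $T$.

\begin{prop}\label{systems}
(a) Cartan systems exist over $\kb$. The group $R(\kb)$ acts transitively on them by $(y\cdot\phi)_\tau=y_\tau\phi_\tau$.

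(b) Let $\cW$ be the vector bundle on $S$ obtained by descent from $\bigoplus_\ell\cO_{\Sb}(\ell)$. A Cartan system defined over $k$ defines a cubic form $\cW\to\cO_S(1)$, which is a Cartan cubic on every geometric fibre. On $H^0(S,\cW)=Y$ it induces $\Phi$.
\end{prop}

\begin{proof}
For $u\in\kb^3$, put $[u,i,j]=\det(u,p_i,p_j)$. As the six points do not lie on a conic, there are quadratic forms $Q_j$ with $Q_j(p_i)=\delta_{ij}$. Every quadratic form $f$ on $\kb^3$ satisfies
\begin{equation}\label{interp}
f=\sum_j f(p_j)\,Q_j .
\end{equation}
Identify $\overline V^*$ with the space of ternary cubic forms vanishing at the $p_i$. Write $y=(\alpha_i,y_{ij},\beta_j)$, with $y_{ij}=y_{ji}$, and put
\begin{equation}\label{model}
\Phi^0_u(y)=N(a,c,b),\qquad a_i=\alpha_i,\quad c_{ij}=[u,i,j]\,y_{ij},\quad b_j=Q_j(u)\,\beta_j .
\end{equation}
The coefficient $\phi^0_\tau(u)$ of $y_\tau$ is an equation of the plane $\tau$, so $\phi^0$ is a Cartan system. For any other one, the ratios $\phi_\tau/\phi^0_\tau$ are constants. Evaluation at one point of $S^\circ$ shows that they have the form $y_\tau$. This proves (a).

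Each $\phi_\tau$ gives an isomorphism $\cO(\ell+\ell'+\ell'')\simeq\cO(1)$, whence the cubic form in (b). In local trivializations of the $\cO(\ell)$ and of $\cO(1)$, its $45$ coefficients are units. The Cartan cubics form a coset of a subtorus of $\Gm^{45}$, which is closed. The coefficients lie in this coset over $S^\circ$, hence everywhere.
\end{proof}

\section{The critical locus of a Cartan system, and the system attached to a universal torsor}

Given a Cartan system $\phi$, let
$$P^\circ=\{y\in R:\ d\Phi(y)=0\},$$
and let $P$ be its closure in the affine space $Y$. Both are stable under $T$, which contains the scalars. We have $y_\ell\,\partial\Phi/\partial y_\ell=\sum_{\tau\supset\ell}y_\tau\phi_\tau$. Call a Cartan system \emph{balanced} if
$$\sum_{\tau\supset\ell}\phi_\tau=0\quad\text{for every line }\ell .$$
Then a point $y$ of $R$ lies in $P^\circ$ exactly when $y\cdot\phi$ is balanced.

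In the model \eqref{model}, the equation $d\Phi^0(y)=0$ means that, identically in $u$,
\begin{equation}\label{crit}
ca=0,\qquad cb=0,\qquad \pi_{ij}+a_ib_j-a_jb_i=0 .
\end{equation}
Here $\pi$ is the alternating matrix with entries $\pi_{ij}=\partial\Pf/\partial c_{ij}$. Up to sign, $\pi_{ij}$ is the Pfaffian of $c$ with the indices $i$ and $j$ deleted, and $\sum_jc_{lj}\pi_{ij}=\delta_{il}\Pf(c)$.

Let $U\subset\kb^6$ be the space of vectors $(\lambda(p_i))_i$, where $\lambda$ runs through the linear forms on $\kb^3$. Let $\Lambda$ be the space of symmetric $6\times6$ matrices $m$ with $mU=0$. It has dimension $6$. Forgetting the diagonal identifies $\Lambda$ with the space of symmetric arrays $(m_{ij})_{i\ne j}$ such that
\begin{equation}\label{Lambda}
\sum_{i\ne j}m_{ij}\,[u,i,j]=0\quad\text{for all $j$ and $u$.}
\end{equation}
Indeed, \eqref{Lambda} says that $\sum_{i\neq j}m_{ij}p_i$ is a multiple of $p_j$.

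Put $\kappa_{ij}=\prod_{l\ne i,j}\det(p_i,p_j,p_l)=\kappa_{ji}$. For a quadratic form $J$ on $\bigwedge^2\kb^3$, put
\begin{equation}\label{J}
m_{ij}=J(p_i\wedge p_j)/\kappa_{ij}.
\end{equation}
Five pairwise independent vectors $v_i$ of a plane satisfy Lagrange's identity $\sum_i f(v_i)/\prod_{l\ne i}\det(v_i,v_l)=0$ for every binary cubic form $f$. Applied in $\kb^3/\kb p_j$, it shows that \eqref{J} satisfies \eqref{Lambda}. The map $J\mapsto m$ is injective, since a conic containing all the points $p_i\wedge p_j$ would contain six lines. It is thus an isomorphism onto $\Lambda$.

\begin{prop}\label{chart}
(a) In the model \eqref{model}, the critical points with $\alpha=\one=(1,\dots,1)$ are the points $(\one,m,\beta(m))$ with $m\in\Lambda$, where $\beta:\Lambda\to\kb^6$ is a quadratic map.

(b) There is a family $(\Psi_\tau)$, unique up to a common scalar, such that $\Psi_\tau$ is the cube of an equation of $\tau$ and $\sum_{\tau\supset\ell}\Psi_\tau=0$ for every $\ell$. It may be chosen $g$-equivariant.

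(c) View $\Psi_\tau$ as a symmetric trilinear form. For $x,x'\in\overline V$ lying over $S^\circ$, the linear forms $\Psi_\tau(x,x',\cdot)$ form a balanced Cartan system.

(d) For every Cartan system, $P^\circ$ is smooth and geometrically integral of dimension $12$.
\end{prop}

\begin{proof}
Let $\alpha=\one$. The first equation in \eqref{crit} says that $m=(y_{ij})$ lies in $\Lambda$. Assume this, so that $\Pf(c)=0$. If $c$ has rank $4$, then $\pi\in\bigwedge^2\ker c$, and $\ker c$ is a plane containing $\one$. Otherwise $\pi=0$. In both cases
$$\pi_{ij}+\pi_{jl}+\pi_{li}=0 .$$
Now $\pi_{ij}$ is a quadratic form in $u$. It vanishes at $u=p_l$ for $l\ne i,j$, because row $l$ of $c$ then vanishes. Evaluating the relation above at $p_i$, we see that $\beta_i(m):=\pi_{ij}(p_i)$ does not depend on $j\neq i$. By \eqref{interp},
$$\pi_{ij}=\beta_i(m)\,Q_i-\beta_j(m)\,Q_j .$$
The third equation in \eqref{crit} is therefore equivalent to $\beta=\beta(m)$. It implies the second, since $\sum_jc_{lj}b_j=\sum_jc_{lj}(b_i-\pi_{ij})=0$. This proves (a).

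For $v,v'\in\kb^3$, take $m_{ij}=[v,i,j]\,[v',i,j]/\kappa_{ij}$, a special case of \eqref{J}. Then $\beta_i(m)$ is quadratic in $v$ and in $v'$. It vanishes when $v$ or $v'$ equals $p_l$ with $l\ne i$, as one sees by computing it with an index $j\ne i,l$. Hence it is a constant multiple of $Q_i(v)Q_i(v')$. The critical point $y=(\one,m,\beta(m))$ thus satisfies
\begin{equation}\label{yvv}
y_\tau=\gamma_\tau\,\phi^0_\tau(v)\,\phi^0_\tau(v'),
\end{equation}
with constants $\gamma_\tau$ which are nonzero for the $15$ planes $(L_{ij},L_{lm},L_{nr})$. The forms $\Psi_\tau=\gamma_\tau(\phi^0_\tau)^3$ then satisfy the relations in (b).

The cubes of four distinct members of a pencil are linearly independent. So a relation between five such cubes is unique up to a scalar, and its coefficients are either all zero or all nonzero. The incidence graph of lines and tritangent planes is connected. It follows that no $\gamma_\tau$ vanishes and that $(\Psi_\tau)$ is unique up to a scalar. Hilbert's Theorem 90 then gives an equivariant choice, which proves (b).

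If $v$ and $v'$ represent points of $S^\circ$, then by \eqref{yvv} the point $y$ lies in $P^\circ$, and $y\cdot\phi^0=(\Psi_\tau(v,v',\cdot))$. This proves (c).

For $t\in\Gm^6$ and $s\in\Gm$, the substitution
\begin{equation}\label{torus}
(\alpha_i,\ y_{ij},\ \beta_j)\longmapsto\Big(t_i\alpha_i,\ \frac{s\,y_{ij}}{t_it_j},\ \frac{s^2t_j\beta_j}{t_1\cdots t_6}\Big)
\end{equation}
multiplies all the $y_\tau$ by the same scalar. These substitutions make up $\overline T$. By (a), the set of critical points with all $\alpha_i\ne0$ is isomorphic to $\Gm^6\times\Lambda$. It contains $P^\circ$ as an open subset, which we have just seen to be nonempty. With Proposition \ref{systems}(a), this proves (d).
\end{proof}

We fix an equivariant family $(\Psi_\tau)$ from now on.

\begin{prop}\label{torsor}
To a universal torsor $\cT\to S$ one can attach a Cartan system $\phi$ defined over $k$ and a $k$-morphism $\cT^\circ\times\cT^\circ\to P^\circ$, where $\cT^\circ$ is the inverse image of $S^\circ$.
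\end{prop}

\begin{proof}
We have $\kb[\cT]^\times=\kb^\times$ and $\Pic\overline{\cT}=0$ \cite[\S 2.1]{CTS}. By Hilbert's Theorem 90, the map $\cT\to\PP(V)$ lifts to a $k$-morphism $\cT\to V\setminus\{0\}$. For the same reason there is an equivariant family of functions $\xi_\ell$ on $\overline\cT$ whose divisors are the inverse images of the lines. The product $\xi_\tau$ is the pull-back of a unique equation $\psi_\tau$ of $\tau$. Write $\Psi_\tau=n_\tau\psi_\tau^3$, and put $\phi_\tau=n_\tau\psi_\tau$. This family is equivariant.

Let $t,t'\in\cT^\circ(\kb)$ have images $x,x'\in\overline V$, and put $y_\ell=\xi_\ell(t)\xi_\ell(t')$. Then $y_\tau\phi_\tau=\Psi_\tau(x,x',\cdot)$. By Proposition \ref{chart}(c), $\phi$ is a Cartan system and $y\in P^\circ$.
\end{proof}

\begin{rem}
Here $P^\circ$ is the variety of all $y\in R$ such that $y\,\xi(\cT)$ lies in the cone over the Cayley plane of the cubic $\sum n_\tau w_\tau$. It thus parametrizes embeddings of the kind constructed in \cite{De} and \cite{SS}.
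\end{rem}

\begin{rem}
For the surface $x_0^3+x_1^3+x_2^3+x_3^3=0$, the $\Psi_\tau$ are the $27$ forms $(x_0+\zeta_1x_1+\zeta_2x_2+\zeta_3x_3)^3$ and the $18$ forms $-3(x_i+\zeta x_j)^3$, where $\zeta$ and the $\zeta_i$ are cube roots of unity. The $27$ relations are instances of $\sum_\zeta(A+\zeta B)^3=3A^3+3B^3$.
\end{rem}

\section{A conic through two general points, and rationality of the critical locus}

Let $\phi$ be a Cartan system. Write $q=d\Phi$. This is a quadratic map $\overline Y\to\Hom(\overline Y,\overline V^*)$. Put
$$B(y,z)=q(y+z)-q(y)-q(z),\qquad \Theta_y=\{z\in\overline Y:\ B(y,z)=0\}.$$
The expression $B(y,z)(w)$ is symmetric in $y,z,w$. For $y\in P$, the space $\Theta_y$ contains $y$ and the tangent space of $P$ at $y$. In particular $\dim\Theta_y\ge12$.

Call a pair $(y,y')\in P\times P$ \emph{good} if the following conditions hold.

\smallskip

(G1) The linear map $B(y,y'):\overline Y\to\overline V^*$ is surjective.

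(G2) The space $\Theta_y\cap\Theta_{y'}$ has dimension at most $1$, and $q$ has no nontrivial zero on it.

\smallskip

Each condition is open. It is invariant under the diagonal action of $T$ and under rescaling $y'$.

\begin{prop}\label{conic}
Let $y\in P^\circ(\kb)$.

(a) We have $\dim\Theta_y=12$.

(b) The points $y'$ such that $(y,y')$ is good form a dense open subset $P_y$ of $P$.

(c) For $y'\in P_y$, the space $\Theta_y\cap\Theta_{y'}$ is a line. If $z$ spans it, then $q(z)$ is a n onzero multiple of $B(y,y')$.
\end{prop}

After rescaling $y'$ so that $q(z)+B(y,y')=0$, the conic $y+sz+s^2y'$ lies in $P$.

\begin{proof}
We may work in the model \eqref{model}. The variety $P$ contains all the points $(\alpha,0,0)$. By \eqref{torus}, the point $o=(\one,0,0)$ lies in the closure of the $T$-orbit of $y$.

Linearize \eqref{crit} at $o$. For $z=(\alpha',z_{ij},\beta')$, the third equation gives $\beta'_iQ_i=\beta'_jQ_j$, so $\beta'=0$. The first gives $(z_{ij})\in\Lambda$. Thus $\dim\Theta_o=12$, and (a) follows by semicontinuity.

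To prove (b), it suffices to satisfy (G1) and (G2) separately, since $P$ is irreducible. For (G1), take $y'=((1,1,0,0,0,0),0,0)$. For $j\geq3$, the map $B(y,y')$ sends the basis vector attached to $L_{1j}$ to an equation of the plane $(E_1,L_{1j},C_j)$. Its image therefore contains all linear forms vanishing on $E_1$, and likewise all those vanishing on $E_2$. These two lines are skew, so the map is surjective.

For (G2), by openness and $T$-invariance it suffices to treat the point $o$ in place of $y$. Choose $m\in\Lambda$ of rank $3$ such that all coordinates of $\beta=\beta(m)$ are nonzero. Put $z_0=(0,m,0)$ and $o'=(0,0,\beta)$. By Proposition \ref{chart}(a), $o+sz_0+s^2o'$ lies in $P$ for all $s$. Hence
$$o'\in P,\qquad z_0\in\Theta_o\cap\Theta_{o'},\qquad q(z_0)=-B(o,o').$$
The value of $B(o,o')$ on the basis vector attached to $L_{12}$ is $[u,1,2](\beta_2Q_2-\beta_1Q_1)$, so $q(z_0)\neq0$. It remains to see that $\Theta_o\cap\Theta_{o'}$ is a line.

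Let $z$ belong to this intersection. The third equation in \eqref{crit}, linearized at $o'$, gives $\alpha'=0$. Thus $z=(0,z_{ij},0)$, and $(z_{ij})$ is the off-diagonal part of a symmetric matrix $Z$ with $ZU=0$. The second equation, linearized at $o'$, gives
$$\sum_{j\neq i}z_{ij}\beta_j\,[u,i,j]\,Q_j(u)=0\qquad(1\le i\le6).$$
For fixed $i$, the five cubics $[u,i,j]Q_j(u)$ span a pencil, so their relations form a space of dimension $3$. For a linear form $\lambda$, apply \eqref{interp} to $f=\det(u,p_i,\cdot)\,\lambda(\cdot)$ and evaluate at $u$. This shows that $(\lambda(p_j))_{j\ne i}$ is a relation, and all relations are so obtained. Put $D=\mathrm{diag}(\beta_1,\dots,\beta_6)$. We conclude that $(z_{ij})$ is also the off-diagonal part of a symmetric matrix $Z'$ such that the rows of $Z'D$ lie in $U$. In other words, $Z'DU^\perp=0$.

The matrix $(Z-Z')D$ is diagonal, and ${}^tv\,(Z-Z')D\,v'=0$ for $v\in U$ and $v'\in U^\perp$. It therefore preserves $U$. It is thus induced by an endomorphism of $\kb^3$ having all the $p_i$ as eigenvectors, so it is a scalar $\epsilon$. We obtain
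\begin{equation}\label{eps}
ZU=0,\qquad ZDv'=\epsilon v'\quad(v'\in U^\perp).
\end{equation}
Apply this first to $Z=m$, whose kernel is $U$. If $\epsilon$ were zero, we would have $DU^\perp=U$. This means $\sum_i\beta_i^{-1}f(p_i)=0$ for every quadratic form $f$, which fails for $f=Q_1$. So $\epsilon\ne0$ for $m$, and $\kb^6=U\oplus DU^\perp$. By \eqref{eps}, an arbitrary $Z$ is now determined by $\epsilon$. This proves (b).

Let us prove (c). By the symmetry of $B(y,y')(w)$, both $\Theta_y$ and $\Theta_{y'}$ lie in the kernel of $B(y,y')$, which has dimension $23$ by (G1). They have dimension at least $12$, so they meet nontrivially. By (G2), their intersection is a line $\kb z$, and $q(z)\neq0$.

Let $A,A':\overline V\to\overline Y^*$ be the transposes of $B(y,y')$ and $q(z)$. The map $A$ is injective. For $x$ lying over $S^\circ$, Lemma \ref{jordan} applied to the Cartan cubic $\Phi_x$ gives $A(x)\wedge A'(x)=0$. This expression is quadratic in $x$, and $S$ lies on no quadric. It therefore vanishes for every $x\in\overline V$. Hence $A'$ is a scalar multiple of $A$.
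\end{proof}

\begin{thm}\label{rational}
Let $\phi$ be a Cartan system defined over $k$, and suppose that $P^\circ(k)\ne\emptyset$.

(i) The $k$-variety $P^\circ$ is $k$-rational.

(ii) The system $\Phi=0$ has a solution in $k$ at which $d\Phi$ has rank $4$.
\end{thm}

\begin{proof}
Let $y\in P^\circ(k)$. The vector space $\Theta_y$ and the open set $P_y$ are defined over $k$. Consider the $k$-variety
$$\Gamma=\{(z,y'):\ y'\in P_y,\ z\in\Theta_y\cap\Theta_{y'},\ q(z)+B(y,y')=0\}.$$
By Proposition \ref{conic}(c), the lines $\Theta_y\cap\Theta_{y'}$ form a line bundle over $P_y/\Gm$. For each nonzero vector $z$ in a fibre, there is exactly one representative $y'$ of the base point such that $(z,y')\in\Gamma$. So $\Gamma$ is the complement of the zero section of this line bundle. It is therefore $k$-birational to $(P_y/\Gm)\times\Gm$, hence to $P$. We show that the projection $\Gamma\to\Theta_y$ is birational.

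The differential of the map $y'\mapsto B(y,y')$ on $P_y$ has a kernel of dimension at most $1$. Its image thus has dimension at least $11$. The same then holds for the map $(z,y')\mapsto q(z)$ on $\Gamma$. But $q(z+sy)=q(z)$ for $z\in\Theta_y$, so this map factors through $\Theta_y/\kb y$, which has dimension $11$. Hence $\Gamma$ dominates $\Theta_y/\kb y$, and $q$ is generically finite on that space. By generic smoothness, for a general point $(z,y')$ of $\Gamma$, the kernel of $B(z,\cdot)$ on $\Theta_y$ is $\kb y$.

Let $(z,y'')$ be another point of $\Gamma$ over such a $z$. Both $B(y,\cdot)$ and $B(z,\cdot)$ vanish on $y'-y''$. So $y'=y''+sy$ for some scalar $s$. Then $0=q(y')=sB(y,y'')$, and $s=0$. Thus $\Gamma\to\Theta_y$ is generically injective. Both varieties have dimension $12$, and (i) follows.

By (i), there is a $k$-point $y'$ of $P_y$. Since $q$, and hence $\Phi$, vanishes at $y$ and $y'$, we have $\Phi(y+y')=0$. Moreover $d\Phi(y+y')=B(y,y')$ is surjective. This proves (ii).
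\end{proof}

\section{The quotient by the N\'eron--Severi torus and Pfaffian representations}

Let $M^\circ$ be the $k$-variety of balanced Cartan systems, taken up to a common scalar. For a Cartan system $\phi$ defined over $k$, the map $y\mapsto y\cdot\phi$ makes $P^\circ$ a $T$-torsor over $M^\circ$.

The representations of an equation of $\Sb$ as the Pfaffian of a $6\times 6$ alternating matrix of linear forms correspond to the Ulrich bundles of rank $2$ and determinant $\cO(2)$ on $\Sb$ \cite{Be}. We write these as $\mathcal F(1)$. The conditions are then $\det\mathcal F=\cO$ and $H^*(\mathcal F)=H^*(\mathcal F(-1))=0$. The moduli space $M$ of the stable ones is defined over $k$, and is geometrically irreducible of dimension $5$ \cite{CH}.

\begin{prop}\label{pfaffian}
The $k$-varieties $M$ and $M^\circ$ are $k$-birational.
\end{prop}

\begin{proof}
Fix a plane model $\rho:\Sb\to\PP^2$. By Proposition \ref{chart}(a), \eqref{J} and \eqref{torus}, $\overline{M^\circ}$ is an open subset of the space $\PP^5$ of conics $J$ in the dual plane.

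The stable bundles $\mathcal F_0$ of rank $2$ on $\PP^2$ with $c_1=0$ and $c_2=2$ are classified by their conic of jumping lines, which is an arbitrary smooth conic in the dual plane \cite{Ba}. They have no cohomology. By Serre duality, $\mathcal F=\rho^*\mathcal F_0$ satisfies the conditions above. If it is not stable, then $\mathcal F(1)$ is an extension of two of the $72$ Ulrich line bundles. Such extensions with the given determinant form finitely many families of dimension at most $2$. Pull-back therefore identifies $\overline M$ birationally with the same $\PP^5$. We obtain a birational map $\theta_\rho:\overline M\dashrightarrow\overline{M^\circ}$. Let us characterize it.

For a line $\ell$ and a general $\mathcal F$, let $D_\ell(\mathcal F)$ be the divisor, in the pencil of conics residual to $\ell$, formed by the conics on which $\mathcal F$ is nontrivial. For a balanced system $\phi$, write $\Psi_\tau=\psi_\tau^3$ and $\phi_\tau=r_\tau\psi_\tau$. There is a unique quadratic form $f$, on the space of linear forms vanishing on $\ell$, such that $f(\psi_\tau)=r_\tau$ for all $\tau\supset\ell$. Indeed, the vectors $(f(\psi_\tau))$ are relations between the five $\psi_\tau$ by Proposition \ref{chart}(b), and they fill up the three-dimensional space of relations. Let $D_\ell(\phi)$ be the divisor of $f$. It does not depend on the choice of the $\psi_\tau$. Both constructions commute with $g$.

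The conics residual to $C_j$ are the lines through $p_j$. Formulas \eqref{J} and \eqref{yvv} show that $D_{C_j}(\phi)$ is cut out by $J$ on this pencil. Hence
$$D_{C_j}(\theta_\rho(\mathcal F))=D_{C_j}(\mathcal F)\qquad(1\le j\le 6).$$
Any three of these equalities characterize $\theta_\rho$, since a general conic is determined by its intersections with the three sides of a triangle. Two plane models related by a quadratic transformation have three of these pencils in common, so they give the same map. Any two plane models are related by a sequence of such transformations. Thus $\theta_\rho$ is independent of $\rho$, and it descends to $k$.
\end{proof}

\begin{cor}
Let $\mu\in M^\circ(k)$. There is a $T$-torsor $P^\circ\to M^\circ$ whose total space is $k$-rational and has a $k$-point over $\mu$. If $H^1(k,T)=0$, the map $P^\circ(k)\to M^\circ(k)$ is surjective.
\end{cor}

\begin{proof}
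By Hilbert's Theorem 90, $\mu$ is represented by a balanced system defined over $k$. For this system, the point $y=1$ belongs to $P^\circ(k)$. Apply Theorem \ref{rational}.
\end{proof}

\section{From a zero of the four cubic forms to a rational point of the surface}

\begin{prop}\label{chern}
Let $\phi$ be a Cartan system defined over $k$. Suppose that the cubic form $\cW\to\cO_S(1)$ has a nontrivial zero over the function field $k(S)$. Then $S$ has a zero-cycle of degree $5$.
\end{prop}

\begin{proof}
We first establish an identity in $\mathrm{Sym}^2(\Pic\Sb)\otimes\mathbf Q$. Fix a line $l$. The classes of the ten lines meeting $l$ can be written $\frac12(h-l)\pm\varepsilon_i$, with $1\le i\le5$. The sixteen lines skew to $l$ then have the classes $\frac14(h+l)+\frac12\sum\pm\varepsilon_i$, where the number of minus signs has a fixed parity. The sums of the squares of these two sets of classes are
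$$\Sigma_{10}=\tfrac52(h-l)^2+2\sum\varepsilon_i^2,\qquad \Sigma_{16}=(h+l)^2+4\sum\varepsilon_i^2 .$$
Eliminating $\sum\varepsilon_i^2$, we get
\begin{equation}\label{identity}
\sum_{\ell\in\cL}\ell^2+4h^2=3\,\big(\Sigma_{10}+4hl-l^2\big).
\end{equation}

Let $w$ be the given zero, and suppose first that the differential of the cubic form vanishes at $w$. By Proposition \ref{systems}(b) and (F2), $w$ defines a rational section of the bundle of Cayley planes in $\PP(\cW)$. Blowing up closed points, we find a smooth projective $k$-surface $S'\to S$ over which it extends to a section. This section gives a line subbundle $\mathcal A\subset\cW_{S'}$. Let $\mathcal N$ be the quotient of $\cW_{S'}$ by the affine tangent spaces of the Cayley planes along the section. It is a vector bundle of rank $10$ on $S'$, defined over $k$.

Over $\kb$, the section reduces the structure group $G$ of $\cW_{S'}$ to the stabilizer of $\kb e_l$. The bundles $\mathcal A$, $\mathcal N$ and $\cO(1)$ come from representations of this parabolic subgroup. Their weights are respectively $l$, the ten lines meeting $l$, and $h$. Put $s_2=c_1^2-2c_2$, and consider the class
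$$\zeta=s_2(\mathcal N)+4\,h\cdot c_1(\mathcal A)-c_1(\mathcal A)^2\ \in CH_0(S').$$
Its degree can be computed over $\kb$. By \eqref{identity} and the splitting principle,
$$3\deg\zeta=\deg s_2(\cW)+4\deg h^2=-27+12=-15 .$$
So the direct image of $-\zeta$ on $S$ has degree $5$.

If the differential does not vanish at $w$, then by (F2) it defines a rational section of the bundle of closed orbits in $\PP(\cW^*)$. The same argument applies to $\cW^*$, all weights being replaced by their opposites. One uses $-h$ in place of $h$ in the definition of $\zeta$, and finds the same degree.
\end{proof}

\begin{thm}\label{criterion}
Let $S$ be a smooth cubic surface over $k$. The following are equivalent.

(i) The surface $S$ has a $k$-point.

(ii) For some Cartan system defined over $k$, the variety $P^\circ$ is $k$-rational.

(iii) For some Cartan system defined over $k$, the four cubic forms $\Phi$ have a nonsingular common zero in $k$.

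(iv) For some Cartan system defined over $k$, the four cubic forms $\Phi$ have a nontrivial common zero in $k$.

(v) For some Cartan system defined over $k$, the cubic form $\cW\to\cO_S(1)$ has a nontrivial zero over $k(S)$.
\end{thm}

\begin{proof}
Assume (i). Then $S$ is $k$-unirational \cite{Ko}, so there is a vector $x\in V$ lying over $S^\circ$. By Proposition \ref{chart}(c), the forms $\Psi_\tau(x,x,\cdot)$ form a balanced Cartan system defined over $k$. For it, $1\in P^\circ(k)$. Theorem \ref{rational} gives (ii), and shows that (ii) implies (iii). Clearly (iii) implies (iv). By Proposition \ref{systems}(b), (iv) implies (v).

Assume (v). By Proposition \ref{chern}, $S$ has a closed point of degree prime to $3$. By \cite{AS}, a smooth cubic surface over a field of characteristic zero with such a point has a rational point.
\end{proof}

\section{Two arithmetic applications}

\begin{prop}\label{numberfield}
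Let $S$ be a smooth cubic surface over a number field $k$, with $S(\mathbf A_k)^{\Br}\neq\emptyset$. There is a Cartan system defined over $k$ with the following properties.

(a) For every place $v$, the system $\Phi=0$ has a nonsingular solution in $k_v$.

(b) If it has a nontrivial solution in $k$, or in any finite extension of $k$ of degree prime to $3$, then $S(k)\ne\emptyset$.

Consequently, if every Cartan system over $k$ with nonsingular zeros in all completions has a nontrivial zero in $k$, then the Brauer--Manin obstruction is the only obstruction to the Hasse principle for smooth cubic surfaces over $k$.
\end{prop}

\begin{proof}
By the main theorem of descent (\cite{CTS}, \cite[Cor.~6.1.3]{Sk}), there is a universal torsor $\cT\to S$ with points in every $k_v$. As $\cT$ is smooth, so has the open subset $\cT^\circ$. Take the Cartan system of Proposition \ref{torsor}. Then $P^\circ(k_v)\ne\emptyset$ for all $v$, and Theorem \ref{rational}(ii) gives (a).

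In (b), Proposition \ref{chern} gives a zero-cycle of degree $5$ over the extension. Its norm has degree prime to $3$, and one concludes by \cite{AS}.
\end{proof}

\begin{rem}
For $r$ cubic forms in $n$ variables, in a box of side $X$, the expected number of integral zeros is $X^{n-3r}$. Square-root cancellation on the minor arcs would give an error of size about $X^{n/2}$. The natural limit of the circle method is thus $n\ge6r+1$, here $n\geq 25$. Br\"udern and Wooley \cite{BW} reach this limit for diagonal systems in general position over $\mathbf Q$. Our systems are not diagonal, and they are singular along $P$. No result on the circle method known to us applies to them.
\end{rem}

The second application holds over any field of characteristic zero.

\begin{prop}
Suppose that over every finite extension of $k$, any four cubic forms in $27$ variables have a nontrivial common zero. Then every nonsingular cubic form in $4$ variables over $k$ has a nontrivial zero.
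\end{prop}

\begin{proof}
Let $A$ be a central simple algebra of degree $3$ over a finite extension of $k$. Apply the hypothesis to three copies of its reduced norm, in disjoint sets of nine variables. We find that $A$ is split. Hence the norm is surjective in every cyclic cubic extension between finite extensions of $k$. By the usual d\'evissage along a $3$-Sylow subgroup, the Brauer groups of the finite extensions of $k$ have no $3$-torsion. Thus $\mathrm{cd}_3(k)\le1$.

Let $S$ be a smooth cubic surface over $k$. The obstruction to the existence of a universal torsor lies in $H^2(k,T)$. It is killed by $3$, because $S$ has a zero-cycle of degree $3$ \cite[\S 2.2]{CTS}. The $3$-torsion subgroup of $H^2(k,T)$ is a quotient of $H^2(k,T[3])=0$. So a universal torsor exists. Proposition \ref{torsor} gives a Cartan system defined over $k$, which has a nontrivial zero by hypothesis. Theorem \ref{criterion} gives $S(k)\neq\emptyset$.
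\end{proof}

The bound on the cohomological dimension alone would not suffice. Colliot-Th\'el\`ene and Madore \cite{CTM} construct a smooth cubic surface without rational points over a field of characteristic zero and cohomological dimension $1$.

\end{document}
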